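\documentclass[10pt,twocolumn,amssymb,amsmath,aps,prd]{revtex4-2}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Completing the graviton--graviton interaction of unified gravity\\ with a finite Lagrangian of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unified gravity (UG), a $4\times\mathrm{U(1)}$ gauge theory in Minkowski spacetime, was recently supplemented with a triple-graviton vertex [arXiv:2507.07790]. Here we show that this vertex is correct at its own order but inconsistent on its own, and we determine all ways of repairing it with finitely many further two-derivative vertices. The main result is a necessary and sufficient condition for a consistent Lorentz-invariant theory of a symmetric gravity gauge field to be polynomial. It implies that every such interacting theory has a vertex with at least nine gravitons, and that DeWitt's form of general relativity is the only one of degree nine. If the triple-graviton vertex of UG is retained, the minimal degree is exactly eighteen. We give a Lagrangian density of this degree in closed form. It is $4\times\mathrm{U(1)}$ gauge invariant, needs no auxiliary fields, and is consistent to all orders.
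\end{abstract}

\maketitle

\section{Introduction}

The self-interactions of the gauge bosons of the Standard Model terminate at low order. Photons have none. In quantum chromodynamics, the three-gluon vertex is inconsistent unless a four-gluon vertex accompanies it, but nothing further is needed.

For gravitons, the same consistency requirement leads to general relativity (GR), uniquely up to field redefinitions \cite{Deser1970,Wald1986,Boulanger2001}. The usual expansion of GR has infinitely many vertices, but their number depends on the field variables. Peres \cite{Peres1963} and DeWitt \cite{DeWitt1967} obtained polynomial Lagrangians by separating powers of the determinant of the metric. DeWitt's variables give degree nine without additional fields, and their analog in $D$ dimensions gives degree $2D+1$ \cite{Katanaev2006}. With auxiliary fields, even a cubic action is possible \cite{Deser1970,Cheung2017b}, and finite formulations with auxiliary fields are also known for matter couplings and tetrad variables \cite{Katanaev2006,Khavkine2015,Latosh2026}. General redefinitions of the graviton field have been explored order by order \cite{Cheung2017a}. These works provide examples. To our knowledge, the polynomial theories of the graviton field alone have not been classified, and their minimal degree has not been determined.

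This question is central to unified gravity (UG), introduced by Partanen and Tulkki \cite{Partanen2025a}. UG describes gravity by a $4\times\mathrm{U(1)}$ gauge field in Minkowski spacetime, with a polynomial Lagrangian density. In Ref.~\cite{Partanen2025b}, these authors added graviton--graviton interaction by coupling the gauge field to its own stress-energy-momentum (SEM) tensor. The resulting Lagrangian density is cubic.

In the present work, we show that the cubic theory fails at the next order, and we classify all finite consistent theories. The classification gives two sharp bounds. The degree is at least nine in general, and at least eighteen if the vertex of Ref.~\cite{Partanen2025b} is kept. We construct a completion of UG that attains the second bound. Its equivalence to GR is dictated by the known uniqueness theorem, which we use as an input. What is new is the classification, the two bounds, and the finite completion.

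Section~\ref{sec:Lagrangian} formulates the consistency condition and tests the cubic theory. Section~\ref{sec:classification} derives the classification and the general bound. Section~\ref{sec:completion} constructs the minimal completion of UG. The dynamical equations and the coupling to matter are treated in Sec.~\ref{sec:dynamics}, and Sec.~\ref{sec:conclusion} concludes.

\section{\label{sec:Lagrangian}Lagrangian formulation of graviton--graviton interaction}

\subsection{Coordinates and index conventions}

We use Cartesian coordinates, $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$, $\hbar=c=1$, and $\kappa=8\pi G$. Greek indices are raised and lowered with $\eta_{\mu\nu}$ and summed when repeated. Sums over Latin indices are always written out. The matrix $H^\mu{}_\nu$ of the gravity gauge field is denoted by $\mathsf H$, and $p_m=\tr\,\mathsf H^m$. Unless otherwise stated, $H_{\mu\nu}$ is symmetric, like the solutions of the field equation in Ref.~\cite{Partanen2025b}.

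\subsection{Cubic Lagrangian density of unified gravity}

The gauge field of UG acts on the spacetime dimension field $I_\mathrm{g}^a$ through $\mathcal D_\nu I_\mathrm{g}^a=(\partial_\nu-ig_\mathrm{g}H_{a\nu})I_\mathrm{g}^a$. The four U(1) transformations are
\begin{equation}
 I_\mathrm{g}^a\to e^{i\phi_a}I_\mathrm{g}^a,\qquad
 H_{a\nu}\to H_{a\nu}+g_\mathrm{g}^{-1}\partial_\nu\phi_a.
 \label{eq:U1}
\end{equation}
They leave invariant the combination
\begin{equation}
 E_{a\nu}=iI_\mathrm{g}^{a*}\mathcal D_\nu I_\mathrm{g}^a.
 \label{eq:E}
\end{equation}
The reduced form of the theory follows from setting $I_\mathrm{g}^a=g_\mathrm{g}^{-1/2}e^{-ig_\mathrm{g}x_a}$. With the label $a$ identified with a Cartesian index, this gives $E_{\mu\nu}=\eta_{\mu\nu}+H_{\mu\nu}$.

The field strength and the superpotential are
\begin{align}
 H_{\rho\mu\nu}&=\partial_\mu H_{\rho\nu}-\partial_\nu H_{\rho\mu},\nonumber\\
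 S^{\rho\mu\nu}&=\tfrac12(H^{\nu\mu\rho}+H^{\mu\rho\nu}-H^{\rho\nu\mu})
 +\eta^{\rho\mu}H^{\sigma\nu}{}_\sigma-\eta^{\rho\nu}H^{\sigma\mu}{}_\sigma\nonumber\\
 &\equiv C^{\rho\mu\nu,\alpha\beta\gamma}H_{\alpha\beta\gamma}.
\end{align}
The gravitational part of the reduced Lagrangian density of Ref.~\cite{Partanen2025b} is $\mathcal L_2+\mathcal L_3^\mathrm{UG}$, where
\begin{align}
 \mathcal L_2&=\frac{1}{4\kappa}H_{\rho\mu\nu}S^{\rho\mu\nu},\qquad
 \mathcal L_3^\mathrm{UG}=-T_\mathrm{g}^{\mu\nu}H_{\mu\nu},\nonumber\\
 T_\mathrm{g}^{\mu\nu}&=\frac{1}{2\kappa}\big(H_{\rho\sigma}{}^{\mu}S^{\rho\sigma\nu}+H_{\rho\sigma}{}^{\nu}S^{\rho\sigma\mu}\big)-\eta^{\mu\nu}\mathcal L_2.
 \label{eq:cubic}
\end{align}
Up to a total derivative, $\mathcal L_2$ is the Fierz--Pauli Lagrangian density.

\subsection{\label{sec:consistency}Consistency condition}

Any reduced Lagrangian density becomes invariant under Eq.~\eqref{eq:U1} when it is expressed through $E_{\mu\nu}$. This symmetry therefore does not restrict the vertices, and it is used up in fixing $I_\mathrm{g}^a$. A further gauge condition, such as the harmonic gauge, can be imposed only if the reduced action has a gauge invariance of its own. It is this invariance that leaves the graviton with two polarizations.

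We call $\mathcal L=\mathcal L_2+\mathcal L_3+\cdots$ a \emph{consistent extension} if the following conditions hold.
\begin{enumerate}
\item[(i)] Each $\mathcal L_m$ is local, Poincar\'e invariant, of degree $m$ in $H_{\mu\nu}$, and contains two derivatives.
\item[(ii)] Order by order in $H_{\mu\nu}$, the action is invariant under a local covariant transformation $\delta H_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu+O(H)$.
\item[(iii)] The interaction cannot be removed by a field redefinition.
\end{enumerate}
The extension is \emph{finite of degree $N$} if $\mathcal L_N$ is its last term that is not a total derivative.

We use Theorem 1.1 of Ref.~\cite{Boulanger2001} for a single field. It states that a local, Poincar\'e-invariant, gauge-consistent deformation of the Fierz--Pauli action with at most two derivatives is, modulo field redefinitions, the Einstein--Hilbert action or the Fierz--Pauli action, possibly with a cosmological term. Condition (i) excludes the cosmological term, and condition (iii) excludes the free action. Thus,
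\begin{equation}
 S[H]=\lambda^{-2}S_\mathrm{EH}[\eta+2\lambda\tilde H],\qquad\lambda\ne0,
 \label{eq:uniqueness}
\end{equation}
where $\tilde H=H+O(H^2)$ is a local covariant formal power series. Retaining only the two-derivative terms of Eq.~\eqref{eq:uniqueness} replaces $\tilde H$ by its derivative-free part. We may therefore take $\tilde H$ to contain no derivatives. Rescaling $H_{\mu\nu}$ and $\kappa$ sets $\lambda=1$ without changing the degree.

A consistent extension is then specified by the metric density $\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}=\mathsf M^\mu{}_\rho\eta^{\rho\nu}$, where
\begin{equation}
 \mathsf M(\mathsf H)=1+p_1-2\mathsf H+O(H^2)
 \label{eq:M}
\end{equation}
is a Lorentz-covariant formal power series. Conversely, every such $\mathsf M$ defines a consistent extension. We use Goldberg's form of the Einstein--Hilbert Lagrangian density \cite{Goldberg1958},
\begin{align}
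 16\kappa\mathcal L&=\mathfrak g^{\rho\sigma}(2\mathfrak g_{\alpha\gamma}\mathfrak g_{\beta\delta}-\mathfrak g_{\alpha\beta}\mathfrak g_{\gamma\delta})\,
 \partial_\rho\mathfrak g^{\alpha\beta}\partial_\sigma\mathfrak g^{\gamma\delta}\nonumber\\
 &\quad-4\mathfrak g_{\alpha\beta}\,\partial_\rho\mathfrak g^{\alpha\sigma}\partial_\sigma\mathfrak g^{\beta\rho}.
 \label{eq:Goldberg}
\end{align}
Here, as an exception to our index convention, $\mathfrak g_{\alpha\beta}$ is the inverse of $\mathfrak g^{\alpha\beta}$.

Adding vertices with more than two derivatives cannot lower the bounds derived below. By index counting, each term of $\delta H_{\mu\nu}$ contains an odd number of derivatives. The terms with the fewest derivatives in the invariance condition then state that the two-derivative part of the action satisfies (ii) by itself.

\subsection{Relation of the triple-graviton vertex to TEGR}

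For a tetrad $e^\rho{}_\mu$, the teleparallel equivalent of GR (TEGR) is given by \cite{Aldrovandi2012}
\begin{align}
 \mathcal L_\mathrm{TEGR}&=\frac{\det e}{4\kappa}\,C^{\rho\mu\nu,\alpha\beta\gamma}\mathcal T_{\rho\mu\nu}\mathcal T_{\alpha\beta\gamma},\nonumber\\
 \mathcal T_{\rho\mu\nu}&=(e^{-1})^\alpha{}_\mu(e^{-1})^\beta{}_\nu(\partial_\alpha e_{\rho\beta}-\partial_\beta e_{\rho\alpha}).
 \label{eq:TEGR}
\end{align}
It differs from Eq.~\eqref{eq:Goldberg} by a total derivative. For $e=1+\mathsf H$, we have $\det e=1+p_1+O(H^2)$ and
\begin{equation}
 \mathcal T_{\rho\mu\nu}=H_{\rho\mu\nu}-H^\alpha{}_\mu H_{\rho\alpha\nu}-H^\alpha{}_\nu H_{\rho\mu\alpha}+O(H^3).
\end{equation}
The quadratic term of Eq.~\eqref{eq:TEGR} is $\mathcal L_2$, and the cubic term is
\begin{equation}
 p_1\mathcal L_2-\frac1\kappa H^\alpha{}_\nu H_{\rho\mu\alpha}S^{\rho\mu\nu}=\mathcal L_3^\mathrm{UG}.
 \label{eq:identification}
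\end{equation}
In other words, $T_\mathrm{g}^{\mu\nu}$ is the symmetrized lowest-order gauge current of TEGR \cite{Andrade2000}. The cubic theory of Ref.~\cite{Partanen2025b} is the truncation of the consistent extension with
\begin{equation}
 \mathsf M_\mathrm{T}=\det(1+\mathsf H)\,(1+\mathsf H)^{-2}.
 \label{eq:MT}
\end{equation}

\subsection{Lagrangian density in terms of eigenvalues}

Whether a Lagrangian density is polynomial is an algebraic question. We may thus multiply the spatial coordinates by $i$, so that $\eta_{\mu\nu}$ becomes the unit matrix, and work with complex symmetric matrices and the group $\mathrm{SO}(4,\mathbb C)$. The coordinates are now labeled by $i,j,k,l\in\{1,2,3,4\}$.

Let $\mathsf H=\mathrm{diag}(h_1,\dots,h_4)$ at a given point. Covariance under pairs of sign changes forces $\mathsf M=\mathrm{diag}(f_1,\dots,f_4)$. Covariance under signed permutations shows that permuting the $h_i$ permutes the $f_i$ in the same way. By Eq.~\eqref{eq:M}, $f_i=1+p_1-2h_i+O(h^2)$.

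An infinitesimal rotation in the $ij$ plane changes $H_{ij}$ in proportion to $h_i-h_j$ and $M_{ij}$ in proportion to $f_i-f_j$. Hence, for an arbitrary variation and $i\ne j$,
\begin{equation}
 \delta M_{ij}=m_{ij}\,\delta H_{ij},\qquad m_{ij}=\frac{f_i-f_j}{h_i-h_j}.
\end{equation}
The diagonal elements vary as $\delta M_{ii}=df_i$ with $dh_j=\delta H_{jj}$. We define the one-forms
\begin{equation}
 Y_i=\frac{df_i}{f_i},\qquad X_i=\frac12\sum_jY_j-Y_i.
 \label{eq:X}
\end{equation}

The terms of Eq.~\eqref{eq:Goldberg} in which both derivatives are $\partial_k$ read
\begin{align}
 &f_k\Big[2\sum_iY_i^2-\Big(\sum_iY_i\Big)^2-4Y_k^2\Big]\nonumber\\
 &+4\sum_{i<j}\frac{f_km_{ij}^2}{f_if_j}(\partial_kH_{ij})^2-4\sum_{i\ne k}\frac{m_{ik}^2}{f_i}(\partial_kH_{ik})^2,
\end{align}
with $dh_j=\partial_kH_{jj}$. The last sum cancels the terms of the preceding sum that have $k\in\{i,j\}$. The square bracket equals $-4\sum'X_iX_j$, where the prime denotes summation over $i<j$ with $i,j\ne k$. Including the terms with two different derivatives, we obtain
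\begin{align}
 4\kappa\mathcal L&=\sum_k\Big[{\sum}'V^k_{ij}(\partial_kH_{ij})^2-Q_k\Big]\nonumber\\
 &\quad-\sum_i\sum_{j\ne k}\frac{\partial_jM_{ik}\,\partial_kM_{ij}}{f_i}.
 \label{eq:diagonal}
\end{align}
The last sum runs over ordered pairs $(j,k)$, and
\begin{equation}
 V^k_{ij}=\frac{f_km_{ij}^2}{f_if_j},\qquad Q_k=f_k{\sum}'X_iX_j.
 \label{eq:VQ}
\end{equation}

\subsection{Inconsistency of the cubic theory}

Any constant diagonal field solves the vacuum equations. On this background, consider the perturbations $u=\delta H_{13}$ and $v=\delta H_{23}$ as functions of $x^1$ and $x^2$. Reflection symmetry decouples them from the other components at the linear level. Inserting Eq.~\eqref{eq:MT} in Eq.~\eqref{eq:diagonal} and truncating at first order in $h_i$, we find for the cubic theory
\begin{align}
 \kappa\mathcal L&=(1+h_4-h_2)(\partial_2u)^2+(1+h_4-h_1)(\partial_1v)^2\nonumber\\
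 &\quad-(2+2h_4-h_1-h_2)\,\partial_2u\,\partial_1v.
\end{align}
For a wave vector $(q_1,q_2)$, the determinant of this quadratic form is
\begin{equation}
 -\tfrac14(h_1-h_2)^2q_1^2q_2^2.
\end{equation}

Condition (ii) would require the null vector $(u,v)\propto(q_1,q_2)$ of the free theory to persist to all orders in $h_i$, so the determinant would have to vanish. The cubic theory therefore violates (ii). This happens already in a constant Newtonian potential $\Phi$, for which the eigenvalues are $(\Phi,-\Phi,-\Phi,-\Phi)$. A gravitational wave in an external potential acquires a dynamical mode that was pure gauge in its absence.

\section{\label{sec:classification}Classification of finite extensions}

\subsection{Criterion for finiteness}

The main result of this work is the following criterion.

\emph{A consistent extension is finite if and only if the $f_i$ are polynomials and, for every irreducible polynomial $z(h_1,\dots,h_4)$ that divides one of them, the multiplicities $n_i$ of $z$ in $f_i$ satisfy}
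\begin{equation}
 n_i\ge2,\qquad n_k\le n_i+n_j
 \label{eq:criterion}
\end{equation}
\emph{for all distinct $i,j,k$. Its degree is then $N=\deg f_i$.}

The criterion is constructive. A polynomial $f_1$ that is symmetric in $h_2,h_3,h_4$ can be written as a polynomial in $h_1$ and the $p_m$. Replacing $h_1$ by $\mathsf H$ then gives $\mathsf M$.

\subsection{Necessity}

Suppose that the extension has degree $N$. For fields that depend only on $x^k$, the last sum in Eq.~\eqref{eq:diagonal} vanishes. The coefficients of the remaining quadratic form multiply the second derivatives in the Euler--Lagrange equations, so total derivatives cannot alter them. Consequently, $V^k_{ij}$ and the coefficients of $Q_k$ are polynomials of degree at most $N-2$.

We first show that the $f_i$ are rational. For distinct $i,j,k,l$, Eq.~\eqref{eq:VQ} gives
\begin{equation}
 R\equiv\frac{f_i}{f_j}=\frac{V^i_{kl}}{V^j_{kl}}.
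 \label{eq:ratio}
\end{equation}
Each $V$ equals $4$ at $h=0$. The polynomial $V^i_{kl}-V^j_{kl}$ is odd under $h_i\leftrightarrow h_j$ and hence divisible by $h_i-h_j$. Thus, both $R$ and $R'=(R-1)/(h_i-h_j)=m_{ij}/f_j$ are ratios of polynomials that do not vanish at $h=0$. The same then holds for $f_k=V^k_{ij}R/R'^2$. We can therefore write
\begin{equation}
 f_i=\prod_zz^{\,n_i(z)},
 \label{eq:factorization}
\end{equation}
with integer exponents and finitely many distinct irreducible polynomials normalized by $z(0)=1$. In particular, no $z$ divides $h_i-h_j$.

Next, fix a factor $z$ whose exponents are not all zero, and order them as $n_1\le n_2\le n_3\le n_4$. Near a generic point of the hypersurface $z=0$, the form $X_i$ equals $y_i\,dz/z$ plus a regular form, where
\begin{equation}
 y_i=\frac12\sum_jn_j-n_i.
\end{equation}
There, $Q_k$ is a nonvanishing regular function times
\begin{equation}
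 z^{n_k-2}\Big[\Big({\sum}'y_iy_j\Big)dz^2+O(z)\Big].
 \label{eq:pole}
\end{equation}
Since $Q_k$ has no pole, $n_k\ge2$ whenever $\sum'y_iy_j\ne0$.

If the four exponents are equal, then $y_i=n_i\ne0$. Hence $n_i\ge2$, and Eq.~\eqref{eq:criterion} holds.

Otherwise $n_1<n_4$, and $m_{14}$ has order exactly $n_1$ along $z=0$. The polynomial $V^2_{14}$ then has order $n_2+n_1-n_4$, so that
\begin{equation}
 n_4\le n_1+n_2.
 \label{eq:triangle}
\end{equation}
This implies all the triangle inequalities in Eq.~\eqref{eq:criterion}. It also gives $n_1\ge0$ and $n_2\ge1$, and therefore
\begin{equation}
 y_i\ge\tfrac12(n_1+n_2+n_3-n_4)\ge\tfrac12n_3>0.
\end{equation}
All the sums $\sum'y_iy_j$ are positive, so $n_k\ge2$ for every $k$. This proves Eq.~\eqref{eq:criterion} and shows that the $f_i$ are polynomials.

By permutation symmetry, the $f_i$ have a common degree $n\ge1$. Along a generic ray through $h=0$ with parameter $t$, we have $X_i=[n/t+O(t^{-2})]\,dt$ for large $t$. The coefficient of $dt^2$ in $Q_k$ thus has degree $n-2$, and $N\ge n$.

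\subsection{Sufficiency}

Conversely, let the $f_i$ be polynomials of degree $n$ that satisfy Eq.~\eqref{eq:criterion}. Then $m_{ij}$ is a polynomial of degree at most $n-1$, and it is divisible by $z^{\min(n_i,n_j)}$. The coefficients in Eq.~\eqref{eq:diagonal} are rational functions of degree at most $n-2$, and they can have poles only at the factors $z$. They are of four types, whose orders along $z=0$ are bounded from below as follows:
\begin{equation}
 \begin{array}{ll}
 V^k_{ij}:&n_k-|n_i-n_j|,\\[3pt]
 Q_k:&n_k-2,\\[3pt]
 m_{jk}Y_k:&\min(n_j,n_k)-1,\\[3pt]
 m_{ij}m_{ik}/f_i:\ &\min(n_i,n_j)+\min(n_i,n_k)-n_i.
 \end{array}
\end{equation}
By Eq.~\eqref{eq:criterion}, all four bounds are nonnegative. Hence all the coefficients are polynomials of degree at most $n-2$.

For $m>n$, the homogeneous term $\mathcal L_m$ of Eq.~\eqref{eq:Goldberg} therefore vanishes whenever $\mathsf H$ is diagonal, for arbitrary values of its derivatives. This term is an $\mathrm{SO}(4,\mathbb C)$-invariant polynomial, and the symmetric matrices that this group can diagonalize are dense. Thus $\mathcal L_m=0$ identically, and $N\le n$. This completes the proof of the criterion.

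\subsection{\label{sec:nine}Minimal degree}

Permutations of the $h_i$ group the factors in Eq.~\eqref{eq:factorization} into orbits. An orbit $\mathcal O$ with representative $z$ contributes
\begin{equation}
 w=\frac14\,|\mathcal O|\,\deg z\,\sum_in_i(z)
 \label{eq:weight}
\end{equation}
to $N=\frac14\sum_i\deg f_i$. We call the orbit \emph{unbalanced} if the $n_i(z)$ are not all equal. At least one orbit is unbalanced, because $f_1\ne f_2$.

An unbalanced orbit has $|\mathcal O|\ge4$, since a nonconstant vector $(n_1,\dots,n_4)$ has at least four distinct permutations. By Eq.~\eqref{eq:criterion}, it also has $\sum_in_i\ge3+2+2+2$. Hence $w\ge9$.

The value $N=9$ requires a single orbit of four linear factors with multiplicities $(3,2,2,2)$. Each factor is then symmetric in three of the variables, so $z_i=1+c_1h_i+c_2p_1$ and $f_i=z_i\prod_jz_j^2$. The linear term in Eq.~\eqref{eq:M} fixes $c_1=-2$ and $c_2=5/9$. We arrive at the following result.

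\emph{Every finite consistent extension has $N\ge9$. Up to a rescaling of the field, the only one with $N=9$ is}
\begin{equation}
 \mathsf M=(\det\varphi)^2\varphi,\qquad\varphi=1-2\mathsf H+\tfrac59p_1.
\end{equation}
Here $\varphi^{\mu\nu}=(-g)^{5/18}g^{\mu\nu}$ is DeWitt's variable \cite{DeWitt1967,Katanaev2006}.

\subsection{Higher spacetime dimensions}

The bound extends to covariant derivative-free parametrizations of the Einstein--Hilbert action in $D>4$ dimensions. The term $\mathfrak g_{\alpha\beta}\mathfrak g_{\gamma\delta}$ in Eq.~\eqref{eq:Goldberg} acquires the factor $2/(D-2)$. The factor $1/2$ in $X_i$ and $y_i$ becomes $1/(D-2)$, and the factor $1/4$ in Eq.~\eqref{eq:weight} becomes $1/D$. Equations \eqref{eq:diagonal} and \eqref{eq:VQ} are unchanged. The argument above again gives $n_D\le n_1+n_2$ for unbalanced factors, polynomial $f_i$, and $N\ge\deg f_i$.

If an unbalanced factor has multiplicities $(r,s,\dots,s)$, then $0\le r\le2s$. The sums $\sum'y_iy_j$ are positive multiples of $(r+s)^2$ and $(r+s)[(3D-5)s-(D-3)r]$, and both are positive. Hence $r,s\ge2$ and $w\ge2D+1$.

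For any other unbalanced factor, $n_2<n_D$ and $n_1<n_{D-1}$. This gives $n_1\ge1$ and $\sum_in_i\ge D+2$, while $|\mathcal O|\ge D(D-1)/2$. Hence $w\ge(D-1)(D+2)/2>2D+1$. The degree $2D+1$ obtained in Ref.~\cite{Katanaev2006} is therefore minimal.

\section{\label{sec:completion}Minimal completion of unified gravity}

\subsection{Conditions imposed by the triple-graviton vertex}

We now require $\mathcal L_3=\mathcal L_3^\mathrm{UG}$ up to a total derivative. This fixes $V^k_{ij}$ and $Q_k$ through first order in $h$. Before the rescaling in Sec.~\ref{sec:consistency}, the ratio in Eq.~\eqref{eq:ratio} is $1-2\lambda(h_i-h_j)+O(h^2)$. Comparison with Eq.~\eqref{eq:MT} gives $\lambda=1$, so no rescaling is needed.

Suppose that the quadratic part of $f_i$ differs from that of Eq.~\eqref{eq:MT} by $b_1h_i^2+b_2h_ip_1+B$, where $B$ is a symmetric quadratic form. This is the most general difference allowed by permutation symmetry. It changes $V^k_{ij}$ at first order by $-4[b_1(h_i+h_j)+b_2p_1]$, so $b_1=b_2=0$. It then changes each $X_i=2dh_i+\cdots$ by $dB$, and $Q_k$ by $4\,dB\sum_{i\ne k}dh_i$, so $B=0$. The vertex of UG is thus retained exactly when $\mathsf M=\mathsf M_\mathrm{T}+O(H^3)$, that is, when
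\begin{equation}
 \ln f_i=p_1-2h_i+h_i^2-\tfrac12p_2+O(h^3).
 \label{eq:matching}
\end{equation}

\subsection{Lower bound on the degree}

Assume that Eq.~\eqref{eq:matching} holds with $N\le17$. By Sec.~\ref{sec:nine}, there is then exactly one unbalanced orbit, and its factors are linear. The orbit of an unbalanced linear factor has 4, 6, 12, or 24 elements, and the last two cases give $w\ge27$. The product of all the balanced factors is a symmetric polynomial $\sigma$. Below, we compare coefficients of the linearly independent quadratic forms $h_i^2$, $h_ip_1$, $p_2$, and $p_1^2$.

For $|\mathcal O|=6$, the factors are $z_{ij}=1+c_1(h_i+h_j)+c_2p_1$. Up to a symmetric function, $\ln f_i$ is a multiple of $\sum_{j\ne i}\ln z_{ij}$. Since
\begin{align}
 \sum_{j\ne i}(h_i+h_j)&=2h_i+p_1,\nonumber\\
 \sum_{j\ne i}(h_i+h_j)^2&=2h_ip_1+p_2,
\end{align}
no $h_i^2$ term appears. This contradicts Eq.~\eqref{eq:matching}.

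For $|\mathcal O|=4$, the factors are $z_i=1+c_1h_i+c_2p_1$, with multiplicities $(r,s,s,s)$, and
\begin{equation}
 \ln f_i=(r-s)\ln z_i+s\sum_j\ln z_j+\ln\sigma.
\end{equation}
The coefficients of $h_i$ and $h_i^2$ give $(r-s)c_1=-2$ and $(r-s)c_1^2=-2$. Hence $c_1=1$ and $s=r+2$. The conditions $r\ge2$ and $w=r+3s\le17$ leave only $r=2$, $s=4$, and $w=14$.

It follows that $\deg\sigma\le3$. Every irreducible factor of $\sigma$ occurs at least twice, so $\sigma$ is a power of a single linear polynomial and, being symmetric, depends only on $p_1$. The coefficient of $p_2$ in $\ln f_i$ is then $-sc_1^2/2=-2$, whereas Eq.~\eqref{eq:matching} requires $-1/2$. Both cases are excluded, and therefore $N\ge18$.

\subsection{Gauge-invariant Lagrangian density}

To attain the bound, we use the matrix $\mathsf E=1+\mathsf H$ and define the polynomials
\begin{align}
 \Delta&=\det\mathsf E,\qquad K=\Delta\,\mathsf E^{-1},\nonumber\\
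 \Omega&=1-\tfrac32p_1+\tfrac34p_2+\tfrac98p_1^2.
\end{align}
Their degrees are 4, 3, and 2. We then replace the field strength of UG by
\begin{align}
 G_{\rho\mu\nu}&=\Omega K^\alpha{}_\mu K^\beta{}_\nu H_{\rho\alpha\beta}+\eta_{\rho\nu}W_\mu-\eta_{\rho\mu}W_\nu,\nonumber\\
 W_\mu&=K^\alpha{}_\mu\big(\Delta\,\partial_\alpha\Omega+\tfrac32\Omega\,\partial_\alpha\Delta\big).
 \label{eq:G}
\end{align}
This is a polynomial of degree nine. The completed Lagrangian density of gravity is
\begin{equation}
 \mathcal L_\mathrm{g}=\frac{1}{4\kappa}C^{\rho\mu\nu,\alpha\beta\gamma}G_{\rho\mu\nu}G_{\alpha\beta\gamma}.
 \label{eq:Lg}
\end{equation}

To verify its properties, introduce the tetrad
\begin{equation}
 e=\omega\,\mathsf E,\qquad\omega=\Omega\Delta^{3/2}.
 \label{eq:tetrad}
\end{equation}
Using $e^{-1}=K/(\omega\Delta)$ in Eq.~\eqref{eq:TEGR}, we find
\begin{align}
 \omega\Delta^2\mathcal T_{\rho\mu\nu}&=K^\alpha{}_\mu K^\beta{}_\nu H_{\rho\alpha\beta}\nonumber\\
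 &\quad+\Delta(\eta_{\rho\nu}K^\alpha{}_\mu-\eta_{\rho\mu}K^\alpha{}_\nu)\,\partial_\alpha\ln\omega.
\end{align}
Since $\det e=\omega^4\Delta$, this gives $\sqrt{\det e}\;\mathcal T_{\rho\mu\nu}=G_{\rho\mu\nu}$. Thus $\mathcal L_\mathrm{g}$ equals $\mathcal L_\mathrm{TEGR}[e]$ exactly, and it is a consistent extension.

Furthermore, $\ln\Omega=-\frac32(p_1-\frac12p_2)+O(H^3)$, so that $\omega=1+O(H^3)$. Equation~\eqref{eq:identification} then yields
\begin{equation}
 \mathcal L_\mathrm{g}=\mathcal L_2-T_\mathrm{g}^{\mu\nu}H_{\mu\nu}+O(H^4).
\end{equation}
As a check, the corresponding eigenvalues are
\begin{equation}
 f_i=\Omega^2(1+h_i)^2\prod_{j\ne i}(1+h_j)^4.
\end{equation}
They satisfy Eqs.~\eqref{eq:criterion} and \eqref{eq:matching}, and their degree is 18. We have established the following result.

\emph{The minimal degree of a finite consistent extension containing the triple-graviton vertex of UG is exactly eighteen, and it is attained by Eq.~\eqref{eq:Lg}.}

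The derivation of $\mathcal L_\mathrm{g}=\mathcal L_\mathrm{TEGR}[e]$ did not use the symmetry of $H_{\mu\nu}$, so all sixteen components may be included. The map $\mathsf H\mapsto e$ is invertible near $\mathsf H=0$, and $e_{\mu\nu}$ is symmetric exactly when $H_{\mu\nu}$ is. By the local Lorentz invariance of the TEGR action, the six antisymmetric components are pure gauge.

Finally, we restore the spacetime dimension field by reading $\mathsf E$ as the invariant in Eq.~\eqref{eq:E} and $p_m$ as $\tr(\mathsf E-1)^m$. This makes Eq.~\eqref{eq:Lg} manifestly $4\times\mathrm{U(1)}$ gauge invariant.

\section{\label{sec:dynamics}Dynamical equations}

\subsection{Coupling to the Dirac and electromagnetic fields}

We couple quantum electrodynamics minimally to the tetrad in Eq.~\eqref{eq:tetrad} and rescale the Dirac field as $\psi\to(\det e)^{-1/4}\psi$. At first order in symmetric $H_{\mu\nu}$, the spin connection drops out, and the Dirac Lagrangian density is
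\begin{equation}
 (1+\tfrac12p_1)(\Theta^\nu{}_\nu-m_\mathrm{e}\bar\psi\psi)-H_{\mu\nu}\Theta^{\mu\nu}.
 \label{eq:Dirac}
\end{equation}
Here $\Theta^{\mu\nu}=\frac i2\bar\psi\gamma^\mu\overleftrightarrow{D}{}^\nu\psi$, and $D_\nu$ is the electromagnetic gauge-covariant derivative. Equation~\eqref{eq:Dirac} coincides with the Dirac part of the Lagrangian density in Ref.~\cite{Partanen2025b}. The first-order photon coupling is $-T_\mathrm{em}^{\mu\nu}H_{\mu\nu}$, with the Maxwell SEM tensor $T_\mathrm{em}^{\mu\nu}$, and it also coincides. The completion thus retains every vertex of that work.

Unlike the graviton self-interaction, the minimal coupling of the ordinary four-potential is not polynomial for any $\mathsf M$. The coefficient of $F_{ij}^2$ is proportional to $f_if_j/\sqrt{f_1f_2f_3f_4}$. These factors are nonconstant, and those of $F_{12}^2$ and $F_{34}^2$ are reciprocals of each other, so they cannot both be polynomials. For DeWitt's variables, this obstruction was noted in Ref.~\cite{Katanaev2006}.

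\subsection{Dynamical equation of gravity and the conservation law}

Let $S_\mathrm{int}$ contain all interaction terms, and define the total source $\tau^{\mu\nu}=-\delta S_\mathrm{int}/\delta H_{\mu\nu}$. Its purely gravitational part is a polynomial of degree 17. With $\bar H^{\mu\nu}=H^{\mu\nu}-\frac12\eta^{\mu\nu}p_1$ and the harmonic gauge $\partial_\nu\bar H^{\mu\nu}=0$, we have
\begin{equation}
 \partial^2\bar H^{\mu\nu}=-\kappa\tau^{\mu\nu},\qquad\partial_\nu\tau^{\mu\nu}=0.
\end{equation}

The conservation law is not an additional constraint. Let $\mathcal E^{\mu\nu}=\delta S/\delta H_{\mu\nu}$, and impose the matter equations. The Noether identity of the gauge invariance expresses $\partial_\nu\mathcal E^{\mu\nu}=-\partial_\nu\tau^{\mu\nu}$ linearly in $\mathcal E^{\mu\nu}$ and its derivatives, with coefficients of order $H$. If the equations hold through order $m$, the source of order $m+1$ is therefore conserved. The weak-field expansion is thus compatible with the harmonic gauge at every order. We make no claim about its convergence.

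\subsection{Perihelion precession}

Near $\mathsf H=0$, the completed theory is classically equivalent to the Einstein--Maxwell--Dirac theory and has its post-Newtonian predictions. The truncated theory does not, because it treats Eq.~\eqref{eq:Dirac} as exact.

Outside a static spherical body, the first-order field is $H_{\mu\nu}=\Phi\,\mathrm{diag}(1,1,1,1)$ with $\Phi=-GM/r$. The gauge-fixing term does not contribute to the trace-reversed $00$ equation of a static field. By Eq.~\eqref{eq:identification}, this equation agrees through second order with that of GR, which states that the lapse $1+H_{00}$ is harmonic in the spatial metric $(1-2\Phi)\delta_{ij}$. Hence $\nabla^2H_{00}=(\nabla\Phi)^2$ and, after a redefinition of the mass, $H_{00}=\Phi+\frac12\Phi^2$.

In the classical limit of Eq.~\eqref{eq:Dirac}, a test particle follows the geodesics of the inverse tetrad $1-\mathsf H/(1+\frac12p_1)$. With $p_1=-2\Phi+O(\Phi^2)$, the corresponding metric is
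\begin{align}
 g_{00}&=1+2\Phi+6\Phi^2+\cdots,\nonumber\\
 g_{ij}&=-(1-2\Phi+\cdots)\,\delta_{ij}.
\end{align}
The post-Newtonian parameters are $\gamma=1$ and $\beta=3$. The perihelion precession is then $(2+2\gamma-\beta)/3=1/3$ of the GR value, which is excluded by the orbit of Mercury \cite{Will2014}.

Without the cubic vertex, the same calculation gives $\beta=5/2$ and one half of the GR value. The agreement with GR reported in Ref.~\cite{Partanen2025c} results from omitting a term of the same order as the retained correction between Eqs.~(20) and (21) of that work.

\section{\label{sec:conclusion}Conclusion}

We have classified the finite consistent two-derivative self-interactions of a symmetric gravity gauge field. Their degree is at least nine, and only DeWitt's variables attain this value. The triple-graviton vertex of UG is inconsistent on its own, but it has finite completions. Their minimal degree is eighteen, and Eq.~\eqref{eq:Lg} gives a completion of this degree that preserves the $4\times\mathrm{U(1)}$ gauge invariance.

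The bounds concern Lorentz-invariant actions before gauge fixing and without auxiliary fields. The completed theory is a form of GR for sufficiently small $H_{\mu\nu}$, and its coupling to photons is not polynomial. A finite number of graviton vertices also does not imply renormalizability, which we do not claim.

\begin{thebibliography}{99}

\bibitem{Deser1970} S. Deser, Self-interaction and gauge invariance, Gen. Relativ. Gravit. \textbf{1}, 9 (1970).

\bibitem{Wald1986} R. M. Wald, Spin-two fields and general covariance, Phys. Rev. D \textbf{33}, 3613 (1986).

\bibitem{Boulanger2001} N. Boulanger, T. Damour, L. Gualtieri, and M. Henneaux, Inconsistency of interacting, multi-graviton theories, Nucl. Phys. B \textbf{597}, 127 (2001), arXiv:hep-th/0007220.

\bibitem{Peres1963} A. Peres, Nuovo Cimento \textbf{28}, 865 (1963).

\bibitem{DeWitt1967} B. S. DeWitt, Quantum theory of gravity. II and III, Phys. Rev. \textbf{162}, 1195 (1967); \textbf{162}, 1239 (1967).

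\bibitem{Katanaev2006} M. O. Katanaev, Polynomial form of the Hilbert--Einstein action, Gen. Relativ. Gravit. \textbf{38}, 1233 (2006), arXiv:gr-qc/0507026.

\bibitem{Cheung2017b} C. Cheung and G. N. Remmen, Hidden simplicity of the gravity action, J. High Energy Phys. 09 (2017) 002, arXiv:1705.00626.

\bibitem{Khavkine2015} I. Khavkine, A polynomial action for gravity with matter, gauge-fixing and ghosts, arXiv:1512.08460.

\bibitem{Latosh2026} B. Latosh, How far can vierbeins simplify gravity?, arXiv:2609.12657.

\bibitem{Cheung2017a} C. Cheung and G. N. Remmen, Twofold symmetries of the pure gravity action, J. High Energy Phys. 01 (2017) 104, arXiv:1612.03927.

\bibitem{Partanen2025a} M. Partanen and J. Tulkki, Gravity generated by four one-dimensional unitary gauge symmetries and the Standard Model, Rep. Prog. Phys. \textbf{88}, 057802 (2025).

\bibitem{Partanen2025b} M. Partanen and J. Tulkki, Extending unified gravity to account for graviton--graviton interaction, arXiv:2507.07790.

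\bibitem{Goldberg1958} J. N. Goldberg, Conservation laws in general relativity, Phys. Rev. \textbf{111}, 315 (1958).

\bibitem{Aldrovandi2012} R. Aldrovandi and J. G. Pereira, \emph{Teleparallel Gravity: An Introduction} (Springer, Dordrecht, 2012).

\bibitem{Andrade2000} V. C. de Andrade, L. C. T. Guillen, and J. G. Pereira, Gravitational energy-momentum density in teleparallel gravity, Phys. Rev. Lett. \textbf{84}, 4533 (2000).

\bibitem{Will2014} C. M. Will, The confrontation between general relativity and experiment, Living Rev. Relativ. \textbf{17}, 4 (2014).

\bibitem{Partanen2025c} M. Partanen and J. Tulkki, Perihelion precession of planetary orbits solved from quantum field theory, arXiv:2506.14447, version dated June 17, 2025.

\end{thebibliography}

\end{document}
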